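\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\hspace{5mm}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title{Many-Brane Solutions on a Circle and a Universal Ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatanaka, Sakamoto, Tachibana and Takenaga extended the Randall-Sundrum solution to $N$ 3-branes on $S^1$, leaving open the inflating case for general $N$. We solve this case in closed form and show that all of the static and inflating solutions contain a ghost. We then prove that the obstruction is independent of the field equations. In any local covariant theory of gravity and scalar fields with a regular spin-2 equation, a non-uniform static circle, and every inflating circle, carries a light physical mode of negative or zero norm. No energy condition is assumed, and the number of derivatives is arbitrary. With more extra dimensions, absence of ghosts implies Bochner's restrictions on the first Betti number. We also give exact solutions in which an inflating circle decompactifies.
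\end{abstract}

\head{1. Introduction}
Randall and Sundrum \cite{RS} obtained the weak scale from the Planck scale by warping an orbifold $S^1/Z_2$ between two 3-branes. Hatanaka, Sakamoto, Tachibana and Takenaga \cite{HSTT} replaced the orbifold by a circle carrying $N$ branes, so that one model can contain many hierarchies. They found the static solutions and wrote down the matching conditions for inflating ones. They did not solve these conditions for general $N$ or examine stability.

Further many-brane backgrounds were constructed in Refs.~\cite{Li,Flanagan}. The sum rules of Gibbons, Kallosh and Linde \cite{GKL} show that, in Einstein gravity with ordinary scalars, flat or inflating branes on a circle require negative tension. A negative-tension brane that is free to move is known to bring a ghost \cite{PRZ}, and smooth versions were studied in Ref.~\cite{NP}. Stability criteria exist for many branes with a bulk scalar on an orbifold \cite{Ole}, and for the radion of inflating compactifications \cite{CKP}. These results depend on particular field equations. Indeed, curvature-squared terms evade the sum rules and allow smooth periodic solutions \cite{CH,DHR}. One might therefore hope that a suitable action makes the many-brane circle healthy.

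In this letter we obtain three results. First, we determine all inflating solutions of Ref.~\cite{HSTT} for every $N$. Second, we exhibit a ghost in each of these solutions and in each static one. Third, and this is the main result, we show that changing the local action does not help. The theorem holds for any closed connected internal space $Y$, with metric $g$, warp factor $a$ and first Betti number $b_1(Y)$. Its terms are defined in Section 3.

\begin{quote}\it
Consider a ghost-free warped solution, with a regular spin-2 equation, of any local covariant theory of gravity and scalar fields.

{\rm(i)} If the four-dimensional space is Minkowski, every harmonic one-form of $g/a^2$ is parallel, and $a$ and the scalars are constant along it. For $Y=S^1$ there is no warping and there are no branes.

{\rm(ii)} If the four-dimensional space is de Sitter, $b_1(Y)=0$. In particular, $Y\ne S^1$.
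\end{quote}

These are the conclusions of Bochner's theorem \cite{Bochner}, with positivity of the norm in place of positivity of the Ricci tensor. The proof uses a graviphoton whose mass is fixed by covariance to be $m^2=-6H^2$, where $H$ is the expansion rate. Some ingredients are known. The decoupling of spin-2 modes is familiar in Einstein gravity \cite{CEHS}, as is the mixing of the graviphoton with brane displacements \cite{DM}. The vector mass formula of Ref.~\cite{HLZ} for products of Einstein spaces formally gives $-6H^2$ on a harmonic form, although such forms do not exist there when $H>0$. A vector of this mass is the shift-symmetric one of Ref.~\cite{BHJR}, and our comparison of helicities is in the spirit of Higuchi's bound \cite{Higuchi}. To our knowledge, the presence of this mode in every local theory, and the theorem that follows from it, are new.

The letter is arranged as follows. Section 2 gives the backgrounds. In Section 3 we construct the vector mode and compute its norm. Section 4 treats static solutions, Section 5 the consequences for the hierarchy, and Section 6 inflating solutions.

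\head{2. Many-brane configurations}
Let $y\sim y+L$ be the proper distance along the circle. The $i$-th brane lies at $y_i$ and has tension $V_i\neq0$. The cosmological constant between $y_i$ and $y_{i+1}$ is $\Lambda_i$, and indices are taken modulo $N$. The action and metric are
\begin{gather}
S=\sum_i\int_{y_i}^{y_{i+1}}\!dy\int d^4x\sqrt{-G}\,(2M^3R-\Lambda_i)-\sum_iV_i\int d^4x\sqrt{-g^{(i)}},\label{action}\\
ds^2=a(y)^2\gamma_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad
\gamma_{\mu\nu}dx^\mu dx^\nu=-dt^2+e^{2Ht}d{\bf x}^2 ,
\end{gather}
where Gibbons-Hawking terms are understood and $a>0$. Put $w=a'/a$, $q_i=-\Lambda_i/24M^3$ and $\tau_i=V_i/12M^3$. The Einstein equations are
\begin{equation}
w^2=q_i+\frac{H^2}{a^2},\qquad w'=-\frac{H^2}{a^2}-\sum_i\tau_i\,\delta(y-y_i).\label{bg}
\end{equation}
For $H=0$, $w$ is piecewise constant with $\oint w\,dy=0$. These are the static solutions of Ref.~\cite{HSTT}.

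For $H>0$ we solve the junction conditions one brane at a time, much as in Ref.~\cite{Flanagan}. The limits $w_i^\pm=w(y_i\pm0)$ obey $w_i^+-w_i^-=-\tau_i$ and $(w_i^+)^2-q_i=(w_i^-)^2-q_{i-1}$. Hence
\begin{equation}
w_i^\pm=\frac{q_{i-1}-q_i}{2\tau_i}\mp\frac{\tau_i}{2},\qquad
H_i^2\equiv\frac{H^2}{a(y_i)^2}=(w_i^+)^2-q_i .\label{wi}
\end{equation}
Between branes $w'=q_i-w^2<0$. A solution therefore requires, for every $i$,
\begin{equation}
w_{i+1}^-<w_i^+,\qquad w^2>q_i\ \text{ for all }w\in[w_{i+1}^-,w_i^+],\label{cond}
\end{equation}
and is then given by
\begin{equation}
y-y_i=\int_{w}^{w_i^+}\frac{dz}{z^2-q_i},\qquad a=\frac{H}{\sqrt{w^2-q_i}},\qquad w_{i+1}^-\le w\le w_i^+ .\label{sol}
\end{equation}
Conversely, if (\ref{cond}) holds, then (\ref{sol}) gives $a'/a=w$, and (\ref{wi}) makes $a$ continuous at all $N$ branes. Periodicity imposes nothing further.

Thus (\ref{cond}) is necessary and sufficient. The solution, including all brane distances, is unique up to a common rescaling of $a$ and $H$. The conditions are open, and for every $N$ they hold, for example, with equal positive $\Lambda_i$ and negative $V_i$.

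\head{3. A universal vector mode}
We now give up the action (\ref{action}). The fields are the metric and any number of scalars $\Phi$. The Lagrangian is any local covariant expression with finitely many derivatives, and the gauge symmetries are the diffeomorphisms. We take a solution
\begin{equation}
ds^2=a(y)^2\gamma_{\mu\nu}dx^\mu dx^\nu+g_{mn}(y)dy^mdy^n,\qquad\Phi=\Phi(y),
\end{equation}
on a closed connected $n$-manifold $Y$. For $Y=S^1$ we allow thin branes with their own local covariant actions, and keep them at fixed $y$. Otherwise the background is smooth. The quadratic action for a perturbation $u$ is $\frac12\int u\cdot\cE u$, where $\cE$ is formally self-adjoint, includes the junction conditions, and annihilates gauge transformations. Greek indices are moved with $\gamma$, and $R_{\mu\nu}(\gamma)=3H^2\gamma_{\mu\nu}$.

Consider first $\delta G_{\mu\nu}=a^2f(y)h_{\mu\nu}(x)$, with $h$ transverse and traceless. The operator $\cE$ commutes with the isometries of $\gamma$, so its four-dimensional principal symbol is built from the momentum $p$, $\gamma$ and the $\epsilon$ tensor. In a map from $h$ to a scalar, a vector or a symmetric tensor, there are too few indices to antisymmetrize with $\epsilon$. Every term therefore contains $h^\mu{}_\mu$ or $p^\mu h_{\mu\nu}$, except for $(p^2)^jh_{\mu\nu}$. Subtracting the corresponding operators and using induction on the order gives the same statement for $\cE$ itself. Hence, when $(\Box-2H^2)h_{\mu\nu}=0$, all the linearized equations reduce to a single equation on $Y$,
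\begin{equation}
\cL f=0 .\label{spin2}
\end{equation}
The operator $\cL$ comes from an action, so we may normalize it to be formally self-adjoint.

Next let $A_\mu(x)$ obey
\begin{equation}
\cP A_\nu\equiv\nabla^\mu F_{\mu\nu}+6H^2A_\nu=0,\qquad\nabla\cdot A=0,\label{proca}
\end{equation}
where $F=dA$. This is the Proca equation with $m^2=-6H^2$, and it is equivalent to $(\Box+3H^2)A_\mu=\nabla\cdot A=0$. The tensor $h_{\mu\nu}=\nabla_\mu A_\nu+\nabla_\nu A_\mu$ is then transverse and traceless. Being pure gauge in four dimensions, it satisfies $(\Box-2H^2)h_{\mu\nu}=0$. For $f=1$ the full perturbation is also pure gauge, so
\begin{equation}
\cL1=0 .\label{L1}
\end{equation}

We call the spin-2 equation {\it regular} if $\cL$ is elliptic. On a smooth circle this only says that its leading coefficient has no zeros. With thin branes we require $\cL$ to be of second order, with junction conditions of the Israel type, which make $f$ continuous and fix the jump of its derivative. Self-adjointness and (\ref{L1}) then give $\cL f=(cf')'$, with $cf'$ continuous at the branes, and regularity means that $|c|$ is bounded away from zero. For the action (\ref{action}), $c\propto a^4$.

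Let $Z$ be the space of closed one-forms $\theta$ on $Y$ whose local primitives $f$ solve (\ref{spin2}). We claim that
\begin{equation}
\dim Z\ge b_1(Y).\label{dimZ}
\end{equation}
With thin branes, $\theta=dy/c$ proves this. In the smooth case, (\ref{L1}) gives $\cL=Td$ for some differential operator $T$, and hence $\cL=d^\dagger T^\dagger$. Write $T^\dagger f=Jf+\cM\,df$ with $J=T^\dagger1$. Then $d^\dagger J=\cL1=0$, and $\cL=-J\cdot d+d^\dagger\cM d$. The first term is anti-self-adjoint, so averaging with the adjoint gives
\[
\cL=d^\dagger\cM_s\,d,\qquad\cM_s=\tfrac12(\cM+\cM^\dagger).
\]
A closed form $\omega$ can be corrected to $\omega+df\in Z$ if $\cL f=-d^\dagger\cM_s\omega$ has a solution. By the Fredholm alternative this happens when the right-hand side is orthogonal to $\ker\cL$. Orthogonality to constants is automatic. If $\dim\ker\cL=r+1$, there remain $r$ linear conditions on the class of $\omega$. The non-constant elements of $\ker\cL$ supply $r$ independent exact elements of $Z$. Thus $\dim Z\ge(b_1-r)+r$, which is (\ref{dimZ}).

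Fix a nonzero real $\theta\in Z$ and define a perturbation $u[A]$ by
\begin{equation}
\delta G_{\mu m}=a^2\theta_m(y)A_\mu(x),\label{mode}
\end{equation}
with all other components zero. Locally $\theta=df$, and $u[A]$ is the gauge transformation generated by $fA^\mu\partial_\mu$ minus the spin-2 solution $a^2fh_{\mu\nu}$. The equations are local, so {\it $u[A]$ solves all the linearized equations whenever $A$ solves {\rm(\ref{proca})}}.

To define its norm, let $u,v$ be complex solutions proportional to $e^{i{\bf k}\cdot{\bf x}}$ with $k=|{\bf k}|\ne0$. Let $\zeta(t)$ rise smoothly from 0 to 1 over a finite interval. The conserved symplectic product \cite{LW}, per unit comoving volume, is
\begin{equation}
\langle u,v\rangle=-i\int dt\,d^ny\;\bar u\cdot\cE(\zeta v),\label{prod}
\end{equation}
where $\cE$ includes the measure. It is Hermitian and independent of $\zeta$. For a massless scalar, $\cE=\Box$, it gives $e^{-ikt+i{\bf k}\cdot{\bf x}}$ the norm $2k$. In a static background the canonical energy is $\langle u,i\partial_tu\rangle$.

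A solution has positive frequency if it behaves as $e^{-ik\eta}$ times a power of $\eta$ at early conformal time $\eta$. We call the background {\it ghost-free} if $\langle u,u\rangle>0$ for every positive-frequency solution that is not pure gauge. A zero norm is also a pathology. If such a mode has a nonzero product with another positive-frequency solution, a combination of the two has negative norm. If it has none, it is a non-gauge mode without a kinetic term, and perturbation theory about the background fails.

Now insert (\ref{mode}), with arbitrary $A$, in the quadratic action and integrate over $Y$. This gives $\frac12\int\sqrt{-\gamma}\,A\cdot EA$, with $E$ an invariant differential operator on vectors. The symbol argument used above shows that
\[
E=P(\cP)+\nabla Q(\Box)\nabla\cdot
\]
for real polynomials $P$ and $Q$. Since $E$ annihilates the solutions of (\ref{proca}), $P(0)=0$. Write $P(z)=z\tilde P(z)$ and $\kappa=\tilde P(0)$. For such a solution, $\cP(\zeta A)$ and $\nabla\cdot(\zeta A)$ have compact support in time. In (\ref{prod}) we may therefore move $\tilde P(\cP)$ and $\nabla Q(\Box)$ onto $\bar A$. The first becomes $\kappa$ and the second gives zero. What remains is the Proca norm,
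\begin{equation}
\langle u[A],u[A]\rangle=-i\kappa\int dt\sqrt{-\gamma}\,\bar A\cdot\cP(\zeta A)
=i\kappa\,(\bar A_jF_{\eta j}-\bar F_{\eta j}A_j).\label{norm}
\end{equation}
The whole Lagrangian enters only through the real number $\kappa$, which is the same for all polarizations.

We must also decide when $u[A]$ is pure gauge. A generator $(\xi^\mu,\xi^m)$ would have to satisfy
\begin{gather}
\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu=-2\gamma_{\mu\nu}\,\xi^m\partial_m\ln a,\qquad
a^2\partial_m\xi_\mu+g_{mn}\partial_\mu\xi^n=a^2\theta_mA_\mu .\label{gauge}
\end{gather}
In addition, at each $x$ the field $\xi^m$ must preserve $g$ and $\Phi$, and must vanish at thin branes. By the first equation $\xi^\mu$ is a conformal Killing vector of $\gamma$ at each $y$, so it is a polynomial in $\bf x$. The curl of the second equation then makes $\theta_mF_{\mu\nu}$ a polynomial in $\bf x$. This is impossible for a plane wave, so {\it $u[A]$ is not pure gauge if $F\neq0$}.

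For the action (\ref{action}) we can compute $\kappa$. The Lagrangian of each domain is $2M^3(R^{(4)}+K^2-K^\mu_\nu K^\nu_\mu)-\Lambda_i$. Replacing $dx^\mu$ by $dx^\mu+B^\mu dy$ in the metric gives $K_{\mu\nu}=w\gamma_{\mu\nu}-\nabla_{(\mu}B_{\nu)}$, and the terms quadratic in $B$ are
\begin{align}
&2M^3\oint dy\,a^4\int\sqrt{-\gamma}\left[(\nabla\cdot B)^2-\nabla_{(\mu}B_{\nu)}\nabla^{(\mu}B^{\nu)}\right]\nonumber\\
&\qquad=2M^3\oint dy\,a^4\int\sqrt{-\gamma}\left[-\tfrac14F(B)^2+3H^2B^2\right].
\end{align}
This confirms the mass in (\ref{proca}). With $\theta=dy/a^4$, that is $B=A/a^4$, we find
\begin{equation}
\kappa=2M^3\oint\frac{dy}{a^4}>0 .\label{kappa}
\end{equation}

\head{4. Static 3-branes}
Let $H=0$ and $\chi=e^{ip\cdot x}$, with $p^\mu=(k,{\bf k})$ null. Then $A_\mu=\partial_\mu\chi$ solves (\ref{proca}), and by (\ref{norm}) the mode $u_L=u[\partial\chi]$ has zero norm. In a ghost-free background it must be pure gauge.

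The second equation of (\ref{gauge}) then gives $\xi^m=V^m\chi$ plus a polynomial in $\bf x$, where $V^m=a^2g^{mn}\theta_n$. Separating plane waves from polynomials in the remaining conditions, we obtain
\begin{equation}
V^m\partial_ma=0,\qquad V^m\partial_m\Phi=0,\qquad\pounds_Vg=0,
\end{equation}
and $V=0$ at thin branes. On a circle, $V$ is thus constant in each domain. If there were a brane, $V$ would vanish identically, contrary to $\theta\ne0$. Hence there are no branes, and $a$ and $\Phi$ are constant.

For general $Y$, $V$ is a Killing vector of $\hat g=g/a^2$, and its dual form $\hat g(V,\cdot)=\theta$ is closed. So $\theta$ is parallel for $\hat g$, and in particular harmonic. This holds for all $\theta\in Z$, and by (\ref{dimZ}) these forms exhaust the harmonic ones. This proves (i). It follows that $b_1(Y)\le n$, with equality only for an unwarped flat torus.

For the static solutions of Ref.~\cite{HSTT} we can go further and construct negative-energy perturbations. Take
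\[
ds^2=a^2(1+2\psi)\gamma_{\mu\nu}(dx^\mu+B^\mu dy)(dx^\nu+B^\nu dy)+(1+\varphi)^2dy^2,
\]
so that $\delta K_{\mu\nu}=s\gamma_{\mu\nu}-\partial_{(\mu}B_{\nu)}$ with $s=\psi'-w\varphi$. Here $\delta K_{\mu\nu}$ denotes $\gamma_{\mu\rho}\delta K^\rho_\nu$. Between branes the Gauss, Codazzi and evolution equations read
\begin{gather}
w\,\delta K+a^{-2}\Box\psi=0,\qquad\partial^\mu F_{\mu\nu}(B)+6\partial_\nu s=0,\label{constr}\\
(a^4\delta K_{\mu\nu})'+a^4w\,\delta K\gamma_{\mu\nu}+a^2\left[\partial_\mu\partial_\nu(2\psi+\varphi)+\gamma_{\mu\nu}\Box\psi\right]=0 .\label{evol}
\end{gather}
The junction conditions say that $\psi$ and $\delta K_{\mu\nu}$ are continuous. Choose
\[
A_\nu=\Big(e_\nu-\frac{t\,p_\nu}{4k}\Big)\chi,\qquad ip\cdot e=\frac54 ,
\]
which satisfies $\partial\cdot A=\chi$ and $\Box A_\nu=-\frac12\partial_\nu\chi$. Set
\begin{equation}
B_\mu=a^{-4}\big(A_\mu+\beta(y)\partial_\mu\chi\big),\qquad\psi=\psi_0(y)\chi,\qquad\varphi=\varphi_0(y)\chi .
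\end{equation}
If $s=\chi/4a^4$, then $\delta K=0$ and both equations (\ref{constr}) hold. The full system becomes
\begin{equation}
\psi_0'=w\varphi_0+\frac1{4a^4},\qquad\beta'=a^2(2\psi_0+\varphi_0),
\end{equation}
with $\psi_0$ and $\beta$ continuous and periodic. The choice $\varphi_0=-w\oint a^{-4}dy\big/\big(4\oint w^2dy\big)$ makes $\psi_0$ periodic; the denominator is nonzero because $w$ jumps at the branes. The additive constant in $\psi_0$ can then be chosen to make $\beta$ periodic. Call this solution $u_S$.

The mode $u_L$ has only the component $B_\mu=a^{-4}\partial_\mu\chi$. The $B$-component of $\cE$ is $2M^3a^4$ times the left-hand side of the Codazzi equation. Integrating by parts in (\ref{prod}) gives
\begin{equation}
\langle u_L,u_S\rangle=12iM^3\oint dy\int dt\;\bar\chi\,\Box(\zeta s)=-3k\kappa\ne0 .
\end{equation}
For real $\lambda$, the norm of $u_S+\lambda u_L$ is $\langle u_S,u_S\rangle-6k\kappa\lambda$. Since $i\partial_tu_S=ku_S-u_L/4k$, its energy is a constant minus $6k^2\kappa\lambda$. Both are negative for large $\lambda$. Every static many-brane solution therefore has a ghost, whatever the positions and tensions of its branes.

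\head{5. Hierarchical structure}
The hierarchy mechanism of Ref.~\cite{HSTT} needs $a(y_i)/a(y_j)\sim10^{-15}$ for some pair of branes, while a ghost-free static circle has constant $a$. The two requirements are incompatible in every theory covered by Section 3. This includes theories with stabilizing scalars, thick branes, curvature terms on the branes, Gauss-Bonnet terms or Galileons. It also applies to the periodic solutions of Refs.~\cite{CH,DHR} whenever their spin-2 equation is regular. The offending mode is massless, so it cannot be discarded as a higher-derivative artifact above the cutoff.

For the inflating solutions, (\ref{wi}) gives $a(y_i)/a(y_j)=H_j/H_i$. Their existence needs no tuning, but a large hierarchy needs $H_j^2$ to be tuned close to zero on the brane with the larger warp factor. They are also unstable, as we now show.

\head{6. Inflating 3-branes}
Let $H>0$ and $\eta=-e^{-Ht}/H$, and let a dot denote $\partial_\eta$. The function
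\[
U=\Big(1-\frac{3i}{k\eta}-\frac{3}{k^2\eta^2}\Big)e^{-ik\eta}
\]
obeys $\ddot U+(k^2-6/\eta^2)U=0$ and $i(\bar U\dot U-\dot{\bar U}U)=2k$. The transverse positive-frequency solutions of (\ref{proca}) are $A_\eta=0$, $A_j=e_jUe^{i{\bf k}\cdot{\bf x}}$, with $\bf e$ a unit vector orthogonal to $\bf k$. For a longitudinal field, (\ref{proca}) reads
\[
A_j=\frac{\eta^2}{6}\dot F_{\eta j},\qquad A_\eta=\frac{\eta^2}{6}\partial_jF_{\eta j}.
\]
Together with $F_{\eta j}=\dot A_j-\partial_jA_\eta$, this is solved by $F_{\eta j}=(k_j/k)(U/\eta)e^{i{\bf k}\cdot{\bf x}}$. Substituting the two modes in (\ref{norm}), we find
\begin{equation}
\langle u_T,u_T\rangle=2k\kappa,\qquad\langle u_L,u_L\rangle=-\frac{k\kappa}{3}.
\end{equation}
Both have $F\ne0$, so neither is pure gauge, and their norms cannot both be positive. A ghost-free background must have $Z=0$, and (\ref{dimZ}) proves (ii). For the solutions (\ref{sol}), Eq.~(\ref{kappa}) shows that the longitudinal mode has strictly negative norm. Unlike the radion instability of Ref.~\cite{CKP}, this one cannot be removed by a stabilizing potential or by making $H$ small.

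In an orthonormal frame these modes grow as $e^{Ht}$. On the circle the growth can be followed exactly, with no regularity assumption. For any constant vector $\bf b$, consider
\begin{equation}
ds^2=a(y)^2\left[-dt^2+e^{2Ht}\Big(d{\bf x}+{\bf b}\,\frac{dy}{L}\Big)^2\right]+dy^2,\qquad y\sim y+L,\label{twist}
\end{equation}
with the scalars and brane positions unchanged. In the coordinate ${\bf X}={\bf x}+{\bf b}y/L$ this is locally the original solution. It therefore solves the full nonlinear equations and junction conditions of any local covariant theory that admits the original one. For small $\bf b$, its data at $t=0$ are uniformly close to the unperturbed data.

The identification, however, is now $({\bf X},y)\sim({\bf X}+{\bf b},y+L)$. Along a causal curve $|d{\bf X}|\le e^{-Ht}dt$. On the covering space, the causal future of an event at time $t_0$ thus lies within a distance $e^{-Ht_0}/H$ of that event in $\bf X$. If
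\begin{equation}
t_0\ge\frac1H\ln\frac{2}{H|{\bf b}|},
\end{equation}
no two points of this future are identified. For ${\bf b}=0$, a light signal can always go around the circle and return after a time $\oint dy/a$. For any ${\bf b}\neq0$, late observers instead inhabit an infinite periodic array of branes, for which the integral $M^3\int a^2dy$ defining the four-dimensional Planck mass diverges. No curvature invariant has changed, but the fifth dimension has decompactified.

\head{Conclusion}
We have completed the many-brane construction of Ref.~\cite{HSTT} and settled its stability. All of its static and inflating solutions contain ghosts, and the inflating ones decompactify under arbitrarily small perturbations. The cause is the non-contractible circle together with locality and covariance. The sum rules can be evaded by changing the Lagrangian, but a regular solution on a warped circle then still has a physical mode of negative or zero norm. The same argument excludes smooth Minkowski and de Sitter compactifications on surfaces of genus at least two, and de Sitter compactifications on tori.

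The theorem also shows where a viable model must be sought. On an orbifold $S^1/Z_2$ the mode (\ref{mode}) is projected out. For anti-de Sitter branes $-6H^2$ is positive, and the obstruction disappears. Finally, Casimir energy depends nonlocally on the identification of the circle, so it lies outside our assumptions. We have not determined whether it can support a stable many-brane solution.

\end{document}
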